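\documentclass[a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\setlist[enumerate]{label={\rm(\roman*)}}
\setlist[itemize]{label=$\triangleright$}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Proper and oscillatory solutions of the\\[2mm]
Emden--Fowler equation with an arbitrary coefficient}
\\[6mm]
{\small
\textbf{Abstract:}
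Solutions of $x''+q(t)|x|^\lambda\sgn x=0$ can blow up ($\lambda>1$) or die out ($\lambda<1$) in finite time, even when $q$ is positive and continuous. The classical theory excludes this by regularity assumptions on $q$, and it obtains oscillatory solutions from monotonicity assumptions.

We prove that for every locally integrable real $q$ infinitely many solutions exist on the whole half-line and do not die out. For $q\geq0$ we prove that oscillatory solutions exist as soon as $t^{(\lambda+1)/2}\int_t^\infty q$ does not tend to zero, and we show that no lower bound which tends to zero can replace this condition. We also determine the moduli of continuity of a positive coefficient which rule out blow-up and extinction for all solutions.
}
\end{flushleft}

\section{Introduction}

The subject of this paper is the \emph{Emden--Fowler equation}
\begin{equation}\label{EF}
	x''(t)+q(t)|x(t)|^\lambda\sgn x(t)=0,\quad t\geq0,
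\end{equation}
in the following setting:
\begin{itemize}
\item the exponent $\lambda$ is positive and different from $1$,
\item the coefficient $q\colon[0,\infty)\to\mathbb R$ is integrable on every bounded interval,
\item a solution is a real $C^1$-function whose derivative is locally absolutely continuous and which satisfies \eqref{EF} almost everywhere.
\end{itemize}
A solution is \emph{proper} if it is defined on $[0,\infty)$ and does not vanish identically on any ray $[T,\infty)$. A proper solution with arbitrarily large zeros is \emph{oscillatory}. General references are the survey \cite{Wong} and the monograph \cite{KC}.

In contrast to the linear case, nontrivial solutions need not be proper. They are if $q$ is positive, continuous and locally of bounded variation. However, Coffman and Ullrich \cite{CU} found a positive continuous $q$ for which, with $\lambda>1$, a solution blows up in finite time after infinitely many oscillations. For $\lambda<1$, Heidel \cite{Heidel} found one for which a solution reaches the zero solution in finite time. This leads to two old questions.

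The first is whether there is always \emph{at least one} proper solution. It underlies the basic oscillation theorems. For positive $q$, Atkinson \cite{Atkinson} and Belohorec \cite{Belohorec} showed that all proper solutions oscillate if and only if $\int^\infty t^{\min\{1,\lambda\}}q(t)\dd t=\infty$. When the integral diverges, their arguments do not provide any solution to which this conclusion applies. For $\lambda>1$ and coefficients which change sign, proper solutions were constructed by Butler \cite{Butler} and by Terracini and Verzini \cite{TV}, under assumptions on the zeros and the regularity of $q$. To our knowledge the question has remained open even for positive continuous $q$.

The second question is how large a nonnegative $q$ has to be to force \emph{at least one} oscillatory solution. Here the function
\[
	\varphi(t):=t^{\frac{\lambda+3}2}q(t)
\]
is decisive. Oscillatory solutions exist if $\varphi$ is positive and nondecreasing. This is due to Jasn\'y \cite{Jasny} and Kurzweil \cite{Kurzweil} for $\lambda>1$, and to Heidel and Hinton \cite{HH} and Chiou \cite{Chiou} for $\lambda<1$. The hypothesis was relaxed by Erbe and Muldowney \cite{EM}. The most general theorem of this kind that we know is that of Ou and Wong \cite{OW}: it suffices that $\varphi$ is locally absolutely continuous and bounded away from zero, and that the negative part of $\varphi'$ is integrable. In the other direction, for $\lambda>1$ there are no oscillatory solutions if $\varphi$ is a negative power of $\log t$ \cite{KK} or of an iterated logarithm \cite{KW}.

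Assumptions on the variation of $q$ enter when one follows the energy of a solution with given initial data. We select solutions by their zeros instead. Each interval carries a ground state of \eqref{EF}. We minimise the sum of the ground state energies over all partitions of $[0,T]$, leaving the number of intervals free and attaching a fixed reward ($\lambda>1$) or charge ($\lambda<1$) to each of them. Inserting or deleting a single point then gives bounds which are local and independent of $T$. We obtain four theorems.
\\[1mm]
\emph{Theorem~\ref{T-proper}:}
For every $q$, of any sign, equation \eqref{EF} has infinitely many proper solutions. This answers the first question.
\\[1mm]
\emph{Theorem~\ref{T-osc}:}
If $q\geq0$ and
\begin{equation}\label{cond}
	\limsup_{t\to\infty}\;t^{\frac{\lambda+1}2}\int_t^\infty q(s)\dd s>0,
\end{equation}
then there are infinitely many oscillatory solutions. Thus in the theorem of Ou and Wong all assumptions on the regularity and variation of $\varphi$ can be dropped, and the lower bound is needed only on average and along a sequence. For $\lambda>1$, condition \eqref{cond} is necessary and sufficient for the existence of an oscillatory solution which is $O(\sqrt t)$.
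\\[1mm]
\emph{Theorem~\ref{T-sharp}:}
There are smooth coefficients without oscillatory solutions for which $\varphi$ lies above any prescribed function tending to zero. So \eqref{cond} cannot be weakened to a decaying lower bound, and in this sense it answers the second question.
\\[1mm]
\emph{Theorem~\ref{T-osgood}:}
A modulus of continuity $\omega$ of a positive coefficient forces all nontrivial solutions to be proper if and only if $\int_0^1\dd h/\omega(h)=\infty$.

\smallskip
Building solutions from an optimal partition into a \emph{fixed} number of intervals is Nehari's method \cite{Nehari}. It was used for sign-changing weights in \cite{TV}. Verzini \cite{Verzini} and, in a dual form for sublinear problems, Ortega and Verzini \cite{OV} combined it with a passage to unbounded intervals to find bounded solutions of forced oscillators. Our price per interval plays the part of the chemical potential in the Frenkel--Kontorova model \cite{AL}. It lets the density of zeros adapt to a coefficient about which nothing uniform is known.

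Equations which violate \eqref{cond} are not claimed to be nonoscillatory. For $\lambda>1$ their oscillatory solutions, if any, are not $O(\sqrt t)$, and we do not characterise when such solutions exist.

Sections~2 and 3 contain the variational construction. Proper solutions are obtained in Section~4 and oscillatory ones in Section~5. Sections~6 and 7, on sharpness and on moduli of continuity, can be read independently of the rest. Throughout we write
\[
	p:=\lambda+1,\qquad \kappa:=\frac p{2-p}.
\]
The notation $f\lesssim g$ means $f\leq Cg$ with a constant $C$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

\section{Ground states on a compact interval}

In this section we collect properties of the first Nehari level. Functions in $H_0^1(I)$ are real-valued and are extended by zero outside $I$.

\begin{definition}
For a compact interval $I\subseteq[0,\infty)$ set
\[
	S(I):=\sup\Big\{\int_Iq|u|^p\;\Big|\;u\in H_0^1(I),\ \int_Iu'^2\leq1\Big\},\qquad
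	E(I):=S(I)^{\frac2{2-p}}.
\]
If $S(I)=0$, this means $E(I)=\infty$ for $\lambda>1$ and $E(I)=0$ for $\lambda<1$. For an interval consisting of one point we put $S(I):=0$.
\end{definition}

\noindent
The quantity $S(I)$ is nondecreasing in $I$. Hence $E(I)$ is nonincreasing in $I$ if $\lambda>1$, and nondecreasing if $\lambda<1$.

\begin{lemma}\label{L-S}
The supremum $S(I)$ is attained by a nonnegative function, and the following hold.
\begin{enumerate}
\item $0\leq S(I)\leq|I|^{p/2}\int_I|q|$.
\item $S([a,b])$ is a continuous function of $(a,b)$.
\item $S(I)>0$ if and only if $\{t\in I\mid q(t)>0\}$ has positive measure. In this case $I$ contains any prescribed number of pairwise disjoint, arbitrarily short compact intervals $K$ with $S(K)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Admissible functions satisfy $|u|\leq|I|^{1/2}$, which gives (i). Consider admissible functions on a convergent sequence of intervals. A subsequence converges uniformly and weakly in $H^1$, and its limit is admissible for the limit interval. This shows that the supremum is attained and that $S$ is upper semicontinuous. If $u$ is a maximiser, so is $|u|$. Lower semicontinuity holds because functions supported in the interior of $I$ are dense in $H_0^1(I)$.

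If $q\leq0$ a.e.\ on $I$, then $S(I)=0$. If $S(I)=0$, we approximate indicator functions boundedly by elements of $H_0^1(I)$ and get $\int_Kq\leq0$ for all subintervals $K$. Thus $q\leq0$ a.e.\ on $I$. For the last assertion take short intervals around distinct interior density points of $\{q>0\}\cap I$.
\end{proof}

\noindent
Assume that $S(I)>0$ and let $w\geq0$ be a maximiser. Then $\int w'^2=1$ and $-w''=S(I)^{-1}qw^\lambda$. Therefore $u:=S(I)^{1/(2-p)}w$ is a nonnegative solution of \eqref{EF} on $I$ which vanishes at the endpoints, and
\begin{equation}\label{energy}
	\int_Iu'^2=\int_Iqu^p=E(I).
\end{equation}
We call $u$ a \emph{ground state} of $I$. If $\lambda<1$ and $S(I)=0$, the ground state is defined to be $u=0$. So ground states exist whenever $E(I)<\infty$.

For $\lambda<1$ we also use the action
\[
	J_I(u):=\int_I\Big(\frac12u'^2-\frac1pq|u|^p\Big).
\]
Minimising first along rays $\{cw\mid c\geq0\}$, one sees that the ground states are exactly the nonnegative minimisers of $J_I$ on $H_0^1(I)$, and that
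\begin{equation}\label{minJ}
	\min_{H_0^1(I)}J_I=-\frac{E(I)}{2\kappa}\qquad(\lambda<1).
\end{equation}
The next lemma says that forcing a zero at a point where the ground state is large lowers the total energy by a definite amount. Its proof is a quantitative form of the known convexity of the Dirichlet integral in the variable $u^p$, see for instance \cite{BF}.

\begin{lemma}\label{L-convex}
Let $\lambda<1$. Then every interval $I=[a,b]$ has exactly one ground state $u_I$. There is a constant $C_\lambda$, depending only on $\lambda$, such that
\begin{equation}\label{gain}
	u_I(t)^2\leq C_\lambda(t-a)\Big(E([a,b])-E([a,t])-E([t,b])\Big),\quad a<t<b.
\end{equation}
\end{lemma}
\begin{proof}
Let $u$ be a ground state and let $v\in H_0^1(I)$ be nonnegative. Put
\[
	w:=\Big(\frac{u^p+v^p}2\Big)^{1/p},\qquad d:=\frac{u^p-v^p}{u^p+v^p},\qquad r:=\frac{2(p-1)}p\in(0,1),
\]
with $d:=0$ where $u=v=0$. Since $w$ is a Lipschitz function of $(u,v)$, it belongs to $H_0^1(I)$. On $\{u=v=0\}$ the derivatives of $u,v,w$ vanish a.e. Elsewhere
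\[
	w'=\tfrac12\big((1+d)^{r/2}u'+(1-d)^{r/2}v'\big).
\]
The binomial coefficients $\binom rk$ with even $k\geq2$ are negative. By the Cauchy--Schwarz inequality we thus get
\[
	w'^2\leq\frac{(1+d)^r+(1-d)^r}2\cdot\frac{u'^2+v'^2}2
	\leq\Big(1-\frac{r(1-r)}2d^2\Big)\frac{u'^2+v'^2}2.
\]
In $J_I(u)+J_I(v)-2J_I(w)$ the terms containing $q$ cancel. As $J_I(w)\geq J_I(u)$, it follows that
\begin{equation}\label{convex}
	J_I(v)-J_I(u)\geq J_I(u)+J_I(v)-2J_I(w)\geq\frac{r(1-r)}4\int_Id^2(u'^2+v'^2).
\end{equation}
If $v$ is a ground state too, then $u'=v'=0$ a.e.\ on the open set $\{u\neq v\}$. So $u-v$ is constant on each component of this set and vanishes at its endpoints. Hence $u=v$.

To prove \eqref{gain} take $v:=u_{[a,t]}+u_{[t,b]}$ and $z:=\max\{u-2v,0\}$. Where $z>0$ we have $d\geq\frac13$ and $z'^2\leq5(u'^2+v'^2)$. Moreover $z(a)=0$ and $z(t)=u(t)$. Therefore
\[
	\frac{u(t)^2}{t-a}\leq\int_Iz'^2\leq45\int_Id^2(u'^2+v'^2).
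\]
Now use \eqref{convex}, and evaluate $J_I(v)-J_I(u)$ by \eqref{minJ}.
\end{proof}

\noindent
The following is Nehari's matching condition. We give a proof which covers integrable coefficients of either sign and both ranges of $\lambda$.

\begin{lemma}\label{L-match}
Let $a<c<b$. Assume that $t\mapsto E([a,t])+E([t,b])$ has a finite local minimum at $c$. Let $u$ and $v$ be ground states of $[a,c]$ and $[c,b]$. Then the function which equals $u$ on $[a,c]$ and $-v$ on $[c,b]$ is a solution of \eqref{EF}.
\end{lemma}
\begin{proof}
We show that, for $h\to0$ of either sign,
\begin{equation}\label{endpoint}
	E([a,c+h])\leq E([a,c])+\kappa\,u'(c)^2h+o(h).
\end{equation}
By reflection, $E([c+h,b])\leq E([c,b])-\kappa v'(c)^2h+o(h)$. Adding the two inequalities and using minimality gives $u'(c)^2=v'(c)^2$. Since $u'(c)\leq0\leq v'(c)$, the lemma follows.

Write $\sigma:=-u'(c)$, let $B$ be a bound for $|u'|$, and set $\delta:=|h|^{2/(p+1)}$. Then $h=o(\delta)$ and $h^2/\delta=\delta^p=o(h)$. Define $\tilde u\in H_0^1([a,c+h])$ to be equal to $u$ on $[a,c-\delta]$ and linear on $[c-\delta,c+h]$. On $[c-\delta,c]$ we have $0\leq u\leq B\delta$, so the equation gives $u'=-\sigma+O(\delta^\lambda)$ there. Consequently
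\[
	\int_{c-\delta}^cu'^2=\sigma^2\delta+O(\delta^p),\qquad
	\int_{c-\delta}^{c+h}\tilde u'^2=\frac{u(c-\delta)^2}{\delta+h}=\sigma^2(\delta-h)+O(\delta^p).
\]
With $E:=E([a,c])$ and \eqref{energy} we obtain
\begin{equation}\label{test}
	\int\tilde u'^2=E-\sigma^2h+O(\delta^p),\qquad\int q\tilde u^p=E+O(\delta^p).
\end{equation}
The constants in these error terms depend only on $\lambda$, $B$ and $\int_a^b|q|$.

If $\lambda>1$, the definition of $S$ gives
\[
	E([a,c+h])\leq\Big(\int\tilde u'^2\Big)^{\frac p{p-2}}\Big(\int q\tilde u^p\Big)^{-\frac2{p-2}}
	=E+\kappa\sigma^2h+o(h),
\]
which is \eqref{endpoint}.

Let $\lambda<1$. Denote the ground state of $[a,c+h]$ by $u_h$, and put $\sigma_h:=-u_h'(c+h)$. By \eqref{energy} the functions $u_h$ are bounded in $H_0^1([a,b])$. By Rolle's theorem and the equation, the derivatives $u_h'$ are uniformly bounded. We may therefore apply \eqref{test} to $u_h$, moving the endpoint from $c+h$ back to $c$, with constants independent of $h$. Inserting the resulting function into \eqref{minJ} gives
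\[
	E([a,c])\geq E([a,c+h])-\kappa\sigma_h^2h+o(h).
\]
It remains to see that $\sigma_h\to\sigma$. Since $E$ is continuous, every weak limit point of $u_h$ as $h\to0$ is a nonnegative minimiser of $J_{[a,c]}$. By Lemma~\ref{L-convex} it equals $u$. Thus $u_h\to u$ uniformly, and
\[
	\sigma_h=\frac1{c+h-a}\int_a^{c+h}(t-a)q(t)u_h(t)^\lambda\dd t\longrightarrow\sigma.\qedhere
\]
\end{proof}

\section{Partitions with a free number of intervals}

We now introduce the functional from which our solutions are obtained.

\begin{definition}
Let $T,\mu>0$. The \emph{cost} of a partition $0=t_0<t_1<\ldots<t_N=T$, with intervals $I_j:=[t_{j-1},t_j]$, is
\[
	\sum_{j=1}^N\big(E(I_j)-\mu\big)\quad\text{if }\lambda>1,\qquad\qquad
	\sum_{j=1}^N\big(E(I_j)+\mu\big)\quad\text{if }\lambda<1.
\]
A partition is \emph{optimal} if it has the least cost among all partitions of $[0,T]$ into any number of intervals.
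\end{definition}

\noindent
For $\lambda>1$ we put $C_\lambda:=1$. For $\lambda<1$ the constant $C_\lambda$ is the one from Lemma~\ref{L-convex}.

\begin{lemma}\label{L-opt}
Let $T,\mu>0$, and if $\lambda>1$ assume that $E([0,T])\leq\mu$. Then an optimal partition exists. Ground states of its intervals, taken with alternating signs, form a solution $x_T$ of \eqref{EF} on $[0,T]$, and
\begin{equation}\label{apriori}
	x_T(t)^2\leq C_\lambda\mu t,\quad 0\leq t\leq T.
\end{equation}
\end{lemma}
\begin{proof}
Let $\lambda>1$. Suppose a partition has an interval $I$ with $E(I)>\mu$. Then $I\neq[0,T]$, so $I$ has a neighbour $I'$. Because $E(I\cup I')\leq E(I')$, merging the two does not increase the cost. Repeating this, we see that it is enough to minimise over partitions with $E(I_j)\leq\mu$ for all $j$. By Lemma~\ref{L-S}\,(i) the lengths of their intervals are bounded below. They therefore form a finite union of compact sets on which the cost is continuous, and a minimiser exists. Merging strictly lowers a finite cost, so every optimal partition has $E(I_j)\leq\mu$ for all $j$. If $u$ is a ground state of $I_j$ and $t\in I_j$, then
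\[
	u(t)^2\leq(t-t_{j-1})\int_{I_j}u'^2\leq\mu t.
\]

Let $\lambda<1$. The cost is at least $\mu N$, so only finitely many values of $N$ matter. If we allow points to coincide, a minimiser exists by compactness. It has no coinciding points, since dropping one would save $\mu$. Inserting an interior point $t$ of $I_j$ cannot lower the cost. This means
\[
	E(I_j)-E([t_{j-1},t])-E([t,t_j])\leq\mu,
\]
and \eqref{gain} gives $u_{I_j}(t)^2\leq C_\lambda\mu t$.

In both cases, moving one interior partition point cannot lower the cost. By Lemma~\ref{L-match}, $x_T$ is a solution.
\end{proof}

\noindent
To let $T\to\infty$ we use a standard compactness argument.

\begin{lemma}\label{L-comp}
Let $x_n$ be solutions of \eqref{EF} on $[0,T_n]$, where $T_n\to\infty$, and assume that they are uniformly bounded on each bounded interval. Then a subsequence converges in $C^1([0,R])$, for every $R>0$, to a solution on $[0,\infty)$.
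\end{lemma}
\begin{proof}
On $[0,R]$ we have $|x_n''|\lesssim|q|$ uniformly in $n$. So the derivatives $x_n'$ are equicontinuous, and by the mean value theorem they are uniformly bounded. Apply the Arzel\`a--Ascoli theorem and a diagonal argument, and pass to the limit in the integrated equation.
\end{proof}

\noindent
The limit might a priori be zero. The next statement shows that optimality prevents this as well.

\begin{proposition}\label{P-main}
Let $\mu>0$.
\begin{enumerate}
\item Let $\lambda>1$. Call a compact interval $K$ \emph{cheap} if $E(K)<\frac\mu2$, and assume that there are four pairwise disjoint cheap intervals. Then \eqref{EF} has a proper solution $x$ with $x(t)^2\leq\mu t$ which has a zero in the convex hull of any two disjoint cheap intervals.
\item Let $\lambda<1$. Then \eqref{EF} has a solution $x$ on $[0,\infty)$ with $x(t)^2\leq C_\lambda\mu t$ which does not vanish identically on any compact interval $K$ with $S(K)>0$.
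\end{enumerate}
\end{proposition}
\begin{proof}
In both cases Lemma~\ref{L-opt} applies for all large $T$. By \eqref{apriori} and Lemma~\ref{L-comp}, there are $T_n\to\infty$ such that $x_n:=x_{T_n}$ converges locally in $C^1$ to a solution $x$ on $[0,\infty)$ with the stated bound.

(i) Let $K_1,K_2\subseteq[0,T_n]$ be disjoint and cheap. Suppose that both lie in one interval $I$ of the optimal partition. Splitting $I$ at a point between them into $I'$ and $I''$ changes the cost by
\[
	E(I')+E(I'')-E(I)-\mu\leq E(K_1)+E(K_2)-\mu<0,
\]
which is impossible. So the convex hull of $K_1\cup K_2$ contains a partition point, and this is a zero of $x_n$. In the limit it contains a zero of $x$.

Now let $K$ be the convex hull of four disjoint cheap intervals. For large $n$ it contains two distinct partition points, and hence a whole interval $I$ of the partition. Thus
\[
	\int_Kx_n'^2\geq E(I)\geq E(K)>0,
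\]
and $x$ is not the zero solution. For $\lambda>1$ the initial value problem is uniquely solvable, so $x$ is proper.

(ii) By Lemma~\ref{L-S} we may shrink $K$ so that $S(K)>0$ and $E(K)<\mu$. Then $K$ contains at most two partition points. Indeed, if it contained $t_{j-1},t_j,t_{j+1}$, deleting $t_j$ would change the cost by at most $E(K)-\mu<0$.

Choose three disjoint compact subintervals of $K$ on which $S$ is positive. One of them, say $K'$, is free of partition points for infinitely many $n$. For these $n$ it lies in an interval $I$ of the partition, and $x_n$ minimises $J_I$ on $H_0^1(I)$. Hence
\[
	J_{K'}(x_n+u_{K'})\geq J_{K'}(x_n).
\]
If $x$ vanished on $K$, we would get $J_{K'}(u_{K'})\geq0$ in the limit. This contradicts \eqref{minJ}, because $E(K')>0$ and $\kappa>0$.
\end{proof}

\section{Existence of proper solutions}

We can now answer the first question from the introduction.

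\begin{theorem}\label{T-proper}
Let $\lambda\in(0,\infty)\setminus\{1\}$, and let $q\colon[0,\infty)\to\mathbb R$ be integrable on bounded intervals. Then \eqref{EF} has infinitely many proper solutions.
\end{theorem}
\begin{proof}
First let $\lambda>1$, and assume that $S([0,R])>0$ for some $R$. Given $m\geq2$, choose $2m$ disjoint compact subintervals of $[0,R]$ on which $S$ is positive. For large $\mu$ all of them are cheap. Proposition~\ref{P-main}\,(i), applied to consecutive pairs, gives a proper solution with at least $m$ zeros in $[0,R]$. A proper solution has only simple zeros, hence only finitely many in $[0,R]$. As $m$ is arbitrary, we obtain infinitely many different solutions.

If $\lambda>1$ and there is no such $R$, then $q\leq0$ a.e. Fix $c>0$ and minimise the convex functional $\int_0^T(\frac12x'^2+\frac1p|q||x|^p)$ subject to $x(0)=c$ and $x(T)=0$. Truncation shows that the minimiser takes values in $[0,c]$. Lemma~\ref{L-comp} yields a solution on $[0,\infty)$ with $x(0)=c$, and it is proper by uniqueness.

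Now let $\lambda<1$, and assume that every ray contains a compact interval on which $S$ is positive. For each $\mu>0$, Proposition~\ref{P-main}\,(ii) gives a proper solution with $x(t)^2\leq C_\lambda\mu t$. No single proper solution obeys this bound for all $\mu$, so there are infinitely many.

In the remaining case $\lambda<1$ and $q\leq0$ a.e.\ on some ray $[R,\infty)$. The nonlinearity grows less than linearly, so every solution can be continued to $[0,\infty)$. A solution with $x(R)=c>0$ and $x'(R)=0$ is convex to the right of $R$ as long as it is positive. Hence $x\geq c$ on $[R,\infty)$, and $x$ is proper.
\end{proof}

\section{Oscillatory solutions}

For $q\geq0$ we set
\[
	Q(t):=t^{p/2}\int_t^\infty q(s)\dd s\in[0,\infty],\quad t>0.
\]
Condition \eqref{cond} says that $Q(t)$ does not tend to zero.

\begin{theorem}\label{T-osc}
Let $\lambda\in(0,\infty)\setminus\{1\}$, and let $q\geq0$ be integrable on bounded intervals.
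\begin{enumerate}
\item If $\limsup_{t\to\infty}Q(t)>0$, then \eqref{EF} has infinitely many oscillatory solutions with $x(t)=O(\sqrt t)$.
\item If $\lambda>1$ and \eqref{EF} has an oscillatory solution with $x(t)=O(\sqrt t)$, then $\limsup_{t\to\infty}Q(t)>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $\delta>0$ such that $Q(t)>\delta$ for arbitrarily large $t$.

Let $\lambda>1$. For such a $t$ choose $R>t$ with $t^{p/2}\int_t^Rq\geq\delta$, and put $K:=[\frac t2,R+\frac t2]$. Let $u\in H_0^1(K)$ be equal to $1$ on $[t,R]$ and linear on the two remaining pieces. Then $\int u'^2=4/t$, and therefore
\[
	S(K)\geq\Big(\frac t4\Big)^{p/2}\int_t^Rq\geq2^{-p}\delta.
\]
For all sufficiently large $\mu$, every ray thus contains cheap intervals, and the solution from Proposition~\ref{P-main}\,(i) is oscillatory. As in the proof of Theorem~\ref{T-proper}, the number of its zeros in a suitable fixed interval tends to infinity with $\mu$. This gives infinitely many solutions.

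Let $\lambda<1$. Every ray contains a compact interval on which $S$ is positive, so the solution $x$ from Proposition~\ref{P-main}\,(ii) is proper. Suppose that it is not oscillatory, say $x>0$ on $[t_0,\infty)$. There $x$ is concave and positive, hence nondecreasing, and
\[
	x(t)\geq(t-t_0)x'(t)\geq(t-t_0)\int_t^\infty qx^\lambda\geq(t-t_0)x(t)^\lambda\int_t^\infty q.
\]
It follows that
\[
	\Big(1-\frac{t_0}t\Big)Q(t)\leq\Big(\frac{x(t)}{\sqrt t}\Big)^{1-\lambda}\leq(C_\lambda\mu)^{\frac{1-\lambda}2},\quad t>t_0.
\]
This is impossible when the right side is smaller than $\delta$. So $x$ is oscillatory for all small $\mu$, and letting $\mu\to0$ gives infinitely many solutions.

(ii) Assume that $Q(t)\to0$, and let $x$ be oscillatory. Let $0<a<b$ be consecutive zeros, and put
\[
	M:=\max_{a\leq t\leq b}\frac{|x(t)|}{\sqrt t},\qquad\delta(a):=\sup_{t\geq a}Q(t).
\]
The Dirichlet Green function of $[a,b]$ is at most $\min\{t,s\}$, whence
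\[
	|x(t)|\leq M^\lambda\int_a^b\min\{t,s\}s^{\lambda/2}q(s)\dd s,\quad a\leq t\leq b.
\]
For $j\in\mathbb Z$, the integral of $q$ over $[2^jt,2^{j+1}t]\cap[a,b]$ is at most $\delta(a)(2^jt)^{-p/2}$. This set therefore contributes $\lesssim\delta(a)2^{-|j|/2}\sqrt t$ to the integral above. Summing over $j$ gives $M\lesssim\delta(a)M^\lambda$, with a constant depending only on $\lambda$. Since $\lambda>1$, we get $M\to\infty$ as $a\to\infty$. So $x$ is not $O(\sqrt t)$.
\end{proof}

\begin{example}
Let $q(t)=t^{-(\lambda+3)/2}\varphi(t)$ for $t\geq1$. Then \eqref{cond} holds whenever the averages $\frac1t\int_t^{2t}\varphi$ do not tend to zero. This includes every locally integrable $\varphi$ with a positive lower bound, however irregular. It also includes a $\varphi$ which equals $1$ on an arbitrarily sparse infinite sequence of intervals $[t_n,2t_n]$ and vanishes elsewhere.
\end{example}

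\begin{remark}
For $\lambda>1$ the sign of $q$ was used in part (i) only to estimate $S(K)$. For real $q$, the same proof gives infinitely many oscillatory solutions whenever there is $\delta>0$ such that every ray contains a compact interval $K$ with $S(K)\geq\delta$.
\end{remark}

\section{Sharpness of the oscillation criterion}

We show that \eqref{cond} cannot be replaced by any lower bound which tends to zero, even if that bound is imposed pointwise and $q$ is smooth. For $\lambda>1$ and bounds given by iterated logarithms this follows from \cite{KK,KW}.

\begin{theorem}\label{T-sharp}
Let $\lambda\in(0,\infty)\setminus\{1\}$, and let $\varepsilon\colon[0,\infty)\to[0,\infty)$ be bounded with $\lim_{t\to\infty}\varepsilon(t)=0$. Then there is a positive $C^\infty$-function $q$ with
\[
	q(t)\geq\varepsilon(t)(1+t)^{-\frac{\lambda+3}2},\quad t\geq0,
\]
for which \eqref{EF} has no oscillatory solution.
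\end{theorem}

\noindent
The example comes from an autonomous oscillator with weak friction, which is positive for $\lambda>1$ and negative for $\lambda<1$. Put
\[
	\nu:=\sgn(\lambda-1),\qquad V(v):=\frac{|v|^p}p-\frac{v^2}8,\qquad v_*:=4^{\frac1{1-\lambda}}.
\]
The critical points of $V$ are $0$ and $\pm v_*$.

\begin{lemma}\label{L-friction}
Let $g\colon[0,\infty)\to(0,\infty)$ be continuous and decrease to zero. Assume that
\begin{equation}\label{g}
	\int_0^\infty g=\infty,\qquad g(2\tau)\geq\tfrac14g(\tau),\qquad g(\tau)\gtrsim(1+\tau)^{-2}.
\end{equation}
Then the equation
\begin{equation}\label{friction}
	v''+\nu g(\tau)v'+V'(v)=0,\quad\tau\geq0,
\end{equation}
has no oscillatory solution.
\end{lemma}
\begin{proof}
Suppose that $v$ is oscillatory. The energy $H:=\frac12v'^2+V(v)$ satisfies $H'=-\nu gv'^2$.

\emph{Step 1: the distance to the saddle level.}
Let $\lambda>1$. The zeros of $v$ are simple, so $H>0$ at arbitrarily late times. Since $H$ is nonincreasing, it is positive everywhere. We put $D:=H$. The point $(v,v')$ stays in the compact set $\mathcal K:=\{0\leq H\leq H(0)\}$. As $V(\pm v_*)<0$, the only equilibrium in $\mathcal K$ is $(0,0)$.

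Let $\lambda<1$. At a positive local maximum of $|v|$ the equation gives $V'(|v|)\geq0$, that is, $|v|\leq v_*$. Equality would force $v$ to be constant. Thus $|v|<v_*$ after the first zero, and $0<H<V(v_*)$ at all these maxima. Since $H$ is nondecreasing, $D:=V(v_*)-H$ is positive everywhere. From some time $\tau_0$ on, $(v,v')$ stays in the compact set $\mathcal K:=\{|v|\leq v_*,\ H(\tau_0)\leq H\leq V(v_*)\}$, where $H(\tau_0)>0$. The equilibria in $\mathcal K$ are $(\pm v_*,0)$.

In both cases we have
\[
	D>0,\qquad D'=-gv'^2.
\]
Moreover, every equilibrium $(e,0)\in\mathcal K$ has $V''(e)<0$, and near it $D\lesssim u^2+u'^2$, where $u:=v-e$.

\emph{Step 2: slow and fast times.}
Choose $r_0\in(0,v_*)$ and $c_0>0$ such that $uV'(e+u)\leq-c_0u^2$ for $|u|\leq r_0$ and each such $e$. From now on we consider only times so large that $(v,v')\in\mathcal K$ and $g^2\leq c_0$. A time is \emph{slow} if $(v,v')$ has distance less than $r_0$ from an equilibrium in $\mathcal K$, and \emph{fast} otherwise. We claim that there are $c_1,c_2,C>0$ with
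\begin{align}
	&\int_\tau^{\tau+1}v'^2\geq c_1&&\text{if $\tau$ is fast},\label{fast}\\
	&D(\tau+L)\leq Ce^{-c_2L}&&\text{if $L\geq0$ and all times in $[\tau,\tau+L)$ are slow}.\label{slow}
\end{align}
If \eqref{fast} failed, the integrals would tend to zero along a sequence of fast times. Since $v''$ is bounded, $v'$ would tend to zero uniformly on the corresponding unit intervals. Along a subsequence $v$ would tend to a constant $e$ on them, and integrating \eqref{friction} would give $V'(e)=0$. The chosen times would then be slow eventually, a contradiction.

On an interval of slow times,
\[
	(u^2)''=2u'^2-2\nu guu'-2uV'(e+u)\geq u'^2+(2c_0-g^2)u^2\geq c_0u^2.
\]
Let the interval have length $L\geq2$. Comparison with a hyperbolic cosine gives $u^2\lesssim e^{-\sqrt{c_0}L/2}$ on the unit interval around its midpoint. By the mean value theorem, $u'^2$ obeys the same bound at some point there. Since $D$ is nonincreasing, \eqref{slow} follows. For $L<2$ it holds because $D$ is bounded.

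There are arbitrarily late fast times. For $\lambda<1$ every zero of $v$ is fast. For $\lambda>1$, on a ray of slow times $v^2=u^2$ would be convex and bounded, hence nonincreasing, which is impossible for an oscillatory solution.

\emph{Step 3: the total friction is finite.}
Start from a large time $\tau_1$. Let $\tau_i+L_i$ be the first fast time $\geq\tau_i$, and put
\[
	\tau_{i+1}:=\tau_i+L_i+1,\qquad a_i:=D(\tau_i+L_i),\qquad b_i:=D(\tau_{i+1}).
\]
By \eqref{fast} and \eqref{slow},
\[
	c_1g(\tau_{i+1})\leq a_i-b_i\leq a_i\leq Ce^{-c_2L_i}.
\]
With the last condition in \eqref{g} this gives $e^{c_2L_i}\lesssim(2+\tau_i+L_i)^2$. If $\tau_1$ is large enough, it follows that $L_i+1\leq\tau_i$, and so $g(\tau_i)\leq4g(\tau_{i+1})$. Therefore
\[
	\int_{\tau_i}^{\tau_{i+1}}g\leq(L_i+1)g(\tau_i)\lesssim(a_i-b_i)\Big(1+\log\frac C{a_i}\Big)
	\leq\int_{b_i}^{a_i}\Big(1+\log\frac C\eta\Big)\dd\eta.
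\]
The intervals $[b_i,a_i]$ do not overlap and lie in $(0,C]$. Summing over $i$ gives $\int_{\tau_1}^\infty g<\infty$, contrary to \eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sharp}]
Multiplying $q$ by a positive constant only rescales the solutions, so it suffices to obtain the lower bound up to a constant factor. We may also assume that $\varepsilon$ is nonincreasing and at most $1$.

Put $\theta:=\frac12|\lambda-1|$. Choose $T_1\geq8$ and $T_{j+1}\geq2T_j$ such that $\varepsilon(T_j)\leq e^{-\theta j}$ for all $j\geq1$. Define
\[
	g(\tau):=\sum_{j=1}^\infty\frac{T_j}{(T_j+\tau)^2},\qquad
	G(\tau):=\int_0^\tau g=\sum_{j=1}^\infty\frac\tau{T_j+\tau}.
\]
The function $g$ is smooth, is at most $\frac14$, and satisfies the hypotheses of Lemma~\ref{L-friction}. If exactly $n$ of the numbers $T_j$ are $\leq\tau$, then $G(\tau)\leq n+2$ and $\varepsilon(\tau)\leq e^{-\theta n}$. Hence
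\begin{equation}\label{G}
	e^{-\theta G(\tau)}\geq e^{-2\theta}\varepsilon(\tau).
\end{equation}

It remains to transform \eqref{friction} into the form \eqref{EF}. The right side of the Riccati equation $m'=m^2-\nu gm-\frac14$ is negative at $m=\frac14$ and positive at $m=1$. So the solution with $m(n)=\frac12$ stays in $[\frac14,1]$ on $[0,n]$. Letting $n\to\infty$ along a subsequence gives a solution $m\colon[0,\infty)\to[\frac14,1]$. Set
\[
	y(\tau):=\exp\Big(-\int_0^\tau m\Big),\qquad\rho:=e^{\nu G},\qquad P:=\frac1{\rho y^2},\qquad t(\tau):=\int_0^\tau P.
\]
Then $(\rho y')'=\frac14\rho y$. Also $P(0)=1$ and $P'/P=2m-\nu g\in[\frac14,\frac94]$, which gives
\begin{equation}\label{P}
	t(\tau)\geq\tau,\qquad P(\tau)\leq1+\tfrac94t(\tau).
\end{equation}
Write $x(t(\tau))=v(\tau)/y(\tau)$. Then
\[
	\frac{\mathrm dx}{\mathrm dt}=\rho(v'y-vy'),\qquad
	\frac{\mathrm d^2x}{\mathrm dt^2}=\rho^2y^3\Big(v''+\nu gv'-\frac v4\Big).
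\]
Thus $v$ solves \eqref{friction} if and only if $x$ solves \eqref{EF} with the smooth positive coefficient
\[
	q(t(\tau)):=\rho^2y^{\lambda+3}=e^{-\theta G(\tau)}P(\tau)^{-\frac{\lambda+3}2}.
\]
By Lemma~\ref{L-friction} this equation has no oscillatory solution. Finally, \eqref{G}, \eqref{P} and the monotonicity of $\varepsilon$ give $q(t)\gtrsim\varepsilon(t)(1+t)^{-(\lambda+3)/2}$.
\end{proof}

\section{Coefficients for which all solutions are proper}

Theorem~\ref{T-proper} needs no regularity. We finish by determining how much continuity is needed to make \emph{every} nontrivial solution proper. By a modulus of continuity we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes only at $0$.

\begin{theorem}\label{T-osgood}
Let $\lambda\in(0,\infty)\setminus\{1\}$ and let $\omega$ be a modulus of continuity. Denote by $\mathcal Q_\omega$ the set of all $q\colon[0,\infty)\to(0,\infty)$ with $|q(t)-q(s)|\leq\omega(|t-s|)$ for all $t,s$.
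\begin{enumerate}
\item If $\int_0^1\frac{\mathrm dh}{\omega(h)}=\infty$ and $q\in\mathcal Q_\omega$, then every nontrivial solution of \eqref{EF} extends to $[0,\infty)$ and has only simple zeros.
\item If $\int_0^1\frac{\mathrm dh}{\omega(h)}<\infty$, then for some $q\in\mathcal Q_\omega$ a nontrivial solution blows up in finite time $(\lambda>1)$ or vanishes identically after a finite time $(\lambda<1)$.
\end{enumerate}
\end{theorem}

\noindent
For instance, (i) covers log-Lipschitz coefficients, which need not have bounded variation. Part (ii) provides examples of the type in \cite{CU,Heidel} which are H\"older continuous with every exponent less than $1$. In (i) we freeze the coefficient on the time scale of one oscillation, as is done for linear equations in \cite{CDS}. In (ii) we build the solution arch by arch, as in \cite{CU}.

\begin{proof}
Consider an \emph{arch}, that is, a solution between two consecutive zeros, and assume that $q$ lies between two positive constants on it. Then $|x|$ is strictly concave. Denote its maximum by $M$. On each of the two monotone halves we may regard $q$ as a function of $|x|$, and
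\begin{equation}\label{arch}
	\tfrac12x'^2=\int_{|x|}^Mq\,s^\lambda\dd s\asymp M^p-|x|^p.
\end{equation}
Hence the slopes at both ends have modulus $\asymp M^{p/2}$, and the length of the arch is $\asymp M^{1-p/2}$. For consecutive simple zeros $t_0<t_1<\ldots$ we put
\[
	\ell_i:=|x'(t_i)|^{\frac{2-p}p},\qquad\text{so that}\qquad t_{i+1}-t_i\asymp\ell_i\asymp\ell_{i+1}.
\]

(i) Start at a point where $(x,x')\neq(0,0)$. Suppose that, to the right of it, there is a first finite time $t^*$ at which the solution ceases to exist or has a double zero. Then zeros accumulate at $t^*$ from the left. Otherwise $|x|$ would be positive and concave on some interval $(t^*-\delta,t^*)$, so $x$ and $x''$ would be bounded there, and $(x,x')$ would have a nonzero limit at $t^*$.

Let $t_i\nearrow t^*$ be these zeros. Then $\sum_i\ell_i<\infty$. By \eqref{arch}, the ratio $x'(t_{i+1})^2/x'(t_i)^2$ lies between $\min q/\max q$ and $\max q/\min q$, the extrema being taken over $[t_i,t_{i+1}]$. Since $\omega$ is concave, we get
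\[
	|\ell_{i+1}-\ell_i|\lesssim\ell_i\,\omega(\ell_i),\qquad
	\Big|\int_{\ell_{i+1}}^{\ell_i}\frac{\mathrm dh}{\omega(h)}\Big|\lesssim\ell_i.
\]
As $\ell_i\to0$, summation yields $\int_0^{\ell_0}\mathrm dh/\omega(h)<\infty$, a contradiction. The same argument applies to the left of the starting point.

(ii) Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $0\leq\psi\leq1$, and put $k:=p\int_0^1\psi(s)s^\lambda\dd s$. Given $M>0$ and $\eta\in[0,1]$, form an arch of height $M$ by solving the autonomous equation with coefficient $1$ on one half, and with coefficient $1+\eta\psi(|x|/M)$ on the other half. By \eqref{arch}, the squared slopes at the respective ends are $\frac2pM^p$ and $\frac2pM^p(1+k\eta)$. We put the modified half second if $\lambda>1$ and first if $\lambda<1$.

Starting from $x(0)=0$ and $x'(0)=1$, join such arches with alternating signs, choosing each height so that the slopes match. For the $i$-th arch use $\eta_i:=\delta\omega(\ell_i)$, where $0<\delta\leq1/\omega(1)$. This defines $q$ and $x$ together, and
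\[
	\ell_0=1,\qquad\ell_{i+1}=\ell_i(1+k\eta_i)^{-\frac{|2-p|}{2p}}.
\]
The implied constants below are independent of $i$ and $\delta$. We have $\ell_i-\ell_{i+1}\gtrsim\eta_i\ell_i$, whence
\[
	\delta\sum_i\ell_i\lesssim\sum_i\frac{\ell_i-\ell_{i+1}}{\omega(\ell_i)}\leq\int_0^1\frac{\mathrm dh}{\omega(h)}<\infty.
\]
The arches therefore fill a bounded interval $[0,t^*)$. Set $q:=1$ on $[t^*,\infty)$. On the $i$-th arch we have $0\leq q-1\leq\eta_i$ and $|q'|\lesssim\eta_i/\ell_i$. For two points $t,s$ of this arch, concavity of $\omega$ gives
\[
	|q(t)-q(s)|\lesssim\delta\,\omega(\ell_i)\min\Big\{1,\frac{|t-s|}{\ell_i}\Big\}\leq\delta\,\omega(|t-s|).
\]
Because $q=1$ at the ends of every arch and beyond $t^*$, the same bound holds for all $t,s$ with twice the constant. So $q\in\mathcal Q_\omega$ if $\delta$ is small.

Finally, $\ell_i\to0$. For $\lambda>1$ this means that the heights of the arches tend to infinity, so $x$ blows up at $t^*$. For $\lambda<1$ it means that $(x,x')\to(0,0)$ as $t\to t^*$, and $x$ continues as the zero solution.
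\end{proof}

\end{document}
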